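\documentclass[letterpaper,11pt]{article}

\usepackage{times}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm, mathtools}

\newtheorem{defin}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corol}{Corollary}
\DeclareMathOperator\BSC{BSC}
\DeclareMathOperator\BEC{BEC}
\DeclareMathOperator\BP{BP}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\hb}{\mathsf{h}}

\begin{document}

\title{Stochastic block model entropy and boundary irrelevance\\ via Fisher information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Abbe, Cornacchia, Gu and Polyanskiy computed the limiting entropy of the sparse
two-community stochastic block model (SBM) for every SNR outside $(1,3.513)$.
Their main step is that, in broadcasting on a tree with side-information, a
distant boundary says nothing more about the root. Yu and Polyanskiy later proved
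this at every SNR, by strengthening the stringy tree lemma for the degradation order.

We give a short proof of both results, valid at every SNR. We compare channels by
their Fisher information about the bias of the input. In this order the strict
gain that the comparison needs comes directly from a chain rule, and the tree
theorem follows from three elementary lemmas and an induction on the depth. The
argument applies to every locally finite tree and every non-trivial symmetric
survey, and gives a rate of convergence that depends on the survey alone.
\end{abstract}

\section{Introduction}

How much does a sparse random graph reveal about its planted communities? For two
symmetric communities, the limiting mutual information was found in~\cite{DAM15}
for diverging degrees and in~\cite{CKPZ17} for bounded degrees and disassortative
communities. The sparse assortative case was solved by Abbe, Cornacchia, Gu and
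Polyanskiy~\cite{ACGP21} outside a window of signal-to-noise ratios (SNR), and
inside it by Yu and Polyanskiy~\cite{YP22}. The purpose of this paper is to give a
simpler proof, covering all parameters at once.

\paragraph{The SBM entropy.}
Fix $a,b\ge 0$ with $a+b>0$, and put $d=\frac{a+b}{2}$ and $\theta=\frac{a-b}{a+b}$.
Let $X$ be uniform on $\{\pm1\}^n$. Given $X$, the graph $G$ contains each pair $uv$
independently with probability $\frac dn(1+\theta X_uX_v)$, which is $a/n$ within a
community and $b/n$ across. The SNR is $d\theta^2$. The quantity to be computed is
$\lim_n \frac1n H(X|G)$, whose existence is part of the problem.

\paragraph{From the SBM to trees.}
Following~\cite{ACGP21}, one reveals each label with probability $1-\epsilon$ and
integrates over $\epsilon$. The integrand is the entropy of a single label. It lies
between two entropies of the root of a tree on which a bit is broadcast and a
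``survey'' of the labels is observed. In one of them the labels at depth $k$ are
also observed, and in the other they are not. The whole difficulty is to show that
the two agree as $k\to\infty$. This property is called boundary irrelevance.

\paragraph{Boundary irrelevance by comparison.}
Let $M_k$ and $\tilde M_k$ be the channels from the root bit to the observations,
with and without the boundary. Write $\lambda P$ for a channel $P$ preceded by a binary
symmetric channel of correlation $\lambda$. We show that $\tilde M_k$ is at least as
informative as $\lambda_kM_k$, for an explicit sequence $\lambda_k\uparrow1$.
Combining the subtrees of a vertex preserves the value of $\lambda$, and adding the
survey at that vertex increases it by a definite amount.

\subsection{Novelty and comparison to the literature}

The proof in~\cite{ACGP21}, which improves on \cite{MNS16,KMS16,MX16}, contracts a
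Bhattacharyya potential. It needs a second moment analysis of the majority
estimator, and the contraction fails for weak surveys when $d\theta^2\in(1,3.513)$.
We use neither ingredient. The reduction from the SBM to trees is theirs, and we
reprove it in Section~\ref{sec:sbm}.

The closest work is~\cite{YP22}. The idea of comparing one channel with a noisy copy
$\lambda P$ of the other, and then improving $\lambda$, is due to that paper. So is the
use, for this purpose, of the stringy tree lemma of Evans, Kenyon, Peres and
Schulman~\cite{EKPS00}. Yu and Polyanskiy work in the degradation order, where the
hard part is to improve $\lambda$ \emph{strictly}. They prove a strict stringy tree lemma,
which needs separate treatment of small degrees and of the survey. They deduce that
the belief propagation (BP) fixed point is unique, and then that the iterations converge.

What we add is that this hard part disappears in a weaker order, the comparison of
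Fisher informations. There a single observation of the survey gives a uniform gain,
whatever else has been observed (Lemma~\ref{lem:gain}). The same statement is false
for degradation, as we explain at the end of Section~\ref{sec:compare}. As a result
the proof has no cases, and it uses no fixed points or limiting channels. It also
gives a bound that is uniform over all trees, which we have not seen elsewhere.

The order itself is not new. For finite alphabets it is the less noisy order of
K\"orner and Marton~\cite{KM77}, in the $\chi^2$ form found by Makur and
Polyanskiy~\cite{MP18}. That BP preserves it is shown in~\cite{RP19,GRP20}. We prove
all the properties that we need. The only result we import is the standard local
convergence of the SBM to a Galton--Watson tree.

\section{Results: Boundary Irrelevance and SBM Entropy}

\paragraph{The tree model.}
Let $T$ be a locally finite tree with root $\rho$, and let $\theta\in[-1,1]$. Write $L_k$
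for the vertices at depth $k$ and $T_k$ for those at depth at most $k$. The label
$\sigma_\rho\in\{\pm1\}$ is uniform, and every other vertex independently copies its
parent with probability $\frac{1+\theta}2$ and takes the opposite label otherwise. If
$T$ is random, it is drawn first and is observed.

Each label $\sigma_u$ is passed independently through a fixed channel $W$, giving the
survey $\omega_u$. We assume that $W$ is a binary memoryless symmetric (BMS) channel,
meaning that an involution of the output space exchanges its two output laws. Its
strength is measured by the $\chi^2$-capacity
\begin{align*}
\kappa=\bE\big[\bE[\sigma_u|\omega_u]^2\big].
\end{align*}
We call $W$ non-trivial if $\kappa>0$, or equivalently if its probability of error is
not $\frac12$. For the erasure channel $W=\BEC_\epsilon$, which reveals its input with
probability $1-\epsilon$, we write the survey as $\omega^\epsilon$.

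\begin{thm}\label{thm:sbm}
Let $a,b\ge0$ with $a+b>0$. Let $T$ be a Galton--Watson tree with Poisson$(\frac{a+b}2)$
offspring, and let $\theta=\frac{a-b}{a+b}$. Then
\begin{align}\label{eq:main}
\lim_{n\to\infty}\frac1nH(X|G)=\int_0^1\lim_{k\to\infty}
H\big(\sigma_\rho\,\big|\,T,\sigma_{L_k},\omega^\epsilon_{T_k\setminus\rho}\big)\,d\epsilon .
\end{align}
The same formula holds with $\sigma_{L_k}$ removed from the conditioning.
\end{thm}

This contains both parts of \cite[Theorem 1]{ACGP21}, with the error terms in its second
part equal to zero.\footnote{In the statement displayed there the survey has the
subscript $L_k$. The survey meant, and used in the introduction and the proof of that
paper, is the one on $T_k\setminus\rho$.} It rests on the following property.

\begin{defin}[\cite{ACGP21}]
Boundary irrelevance (BI) holds for $(T,\theta,W)$ if
$I(\sigma_\rho;\sigma_{L_k}|T,\omega_{T_k})\to0$ as $k\to\infty$.
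\end{defin}

Let $m_k=\bE[\sigma_\rho|T,\omega_{T_k},\sigma_{L_k}]$ and
$\tilde m_k=\bE[\sigma_\rho|T,\omega_{T_k}]$.

\begin{thm}\label{thm:bi}
For every locally finite tree $T$, deterministic or random, every $\theta\in[-1,1]$
and every BMS survey $W$,
\begin{align}\label{eq:rate}
\bE(m_k-\tilde m_k)^2\le(1+4\kappa k)^{-1/4}\qquad\text{for all }k\ge0.
\end{align}
In particular, (BI) holds whenever $W$ is non-trivial.
\end{thm}

This contains Theorem 2 and Conjecture 1 of~\cite{ACGP21}, which concern regular and
Poisson trees. The conjecture was first proved in~\cite{YP22}. Since $\tilde m_k$ is a
bounded martingale, we also recover \cite[Theorem 3]{ACGP21}.

\begin{corol}
If $W$ is non-trivial, then $m_k$ and $\tilde m_k$ converge in $L^2$ to the same limit.
Hence their laws have the same limit, and so do the error probabilities and the
capacities of the two observation channels.
\end{corol}

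Section~\ref{sec:sbm} derives Theorem~\ref{thm:sbm} from Theorem~\ref{thm:bi}, and
Section~\ref{sec:tree} proves Theorem~\ref{thm:bi}. Section~\ref{sec:other} and the
appendices are not needed for either. Throughout, $\hb(m)$ is the entropy of a
$\pm1$ variable with mean $m$. This function is uniformly continuous on $[-1,1]$.

\section{Proof of Theorem \ref{thm:sbm}}\label{sec:sbm}

Let $Y$ reveal each $X_u$ independently with probability $1-\epsilon_u$, and let
$Y_{\sim u}$ be $Y$ without its coordinate $u$. The entropy $H(X|G,Y)$ is affine in
$\epsilon_u$, with slope
\begin{align*}
H(X|G,Y_{\sim u})-H(X|G,Y_{\sim u},X_u)=H(X_u|G,Y_{\sim u}).
\end{align*}
It equals $0$ when all $\epsilon_u=0$ and $H(X|G)$ when all $\epsilon_u=1$. Setting every
$\epsilon_u$ equal to $\epsilon$ and using the symmetry between vertices, we get
\begin{align}\label{eq:area}
\frac1nH(X|G)=\int_0^1 g_n(\epsilon)\,d\epsilon,\qquad g_n(\epsilon)=H(X_1|G,Y_{\sim1}).
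\end{align}
Fix $\epsilon\in(0,1)$ and $k\ge1$, and put
$h_k=H(\sigma_\rho|T,\omega^\epsilon_{T_k\setminus\rho})$ and
$\bar h_k=H(\sigma_\rho|T,\sigma_{L_k},\omega^\epsilon_{T_k\setminus\rho})$. We claim that
\begin{align}\label{eq:sandwich}
\bar h_k\le\liminf_{n\to\infty} g_n(\epsilon)\le\limsup_{n\to\infty} g_n(\epsilon)\le h_k .
\end{align}
Let $B$ be the ball of radius $k$ around vertex $1$ in $G$. By
\cite[Proposition 2]{MNS15}, one can couple $(B,X_B)$ and $(T_k,\sigma_{T_k})$ so that
they are isomorphic as rooted labelled graphs with probability tending to $1$. We use
the same erasures on both.

\paragraph{Upper bound.}
Keep from the conditioning only the isomorphism class of $B$ marked with the survey
$Y_{B\setminus1}$. This can only raise the entropy. The class takes countably many
values, and its joint law with $X_1$ converges in total variation to the corresponding
law on the tree. So the resulting conditional entropy tends to $h_k$.

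\paragraph{Lower bound.}
Let $S$ be the set of vertices at distance less than $k$ from vertex $1$. Add the labels
outside $S$ to the conditioning, which can only lower the entropy. By Bayes' rule, a
labelling $x$ that agrees with all the revealed labels has posterior weight proportional to
\begin{align*}
\prod_{uv\in E(G)}(1+\theta x_ux_v)\cdot\exp\Big(-\beta_n\sum_{uv\notin E(G)}x_ux_v\Big),
\qquad \tanh\beta_n=\frac{d\theta}{n-d},
\end{align*}
where the product and the sum run over pairs that meet $S$. When $B$ is a tree, the
product alone gives the posterior of the tree model with survey and boundary. In the sum,
the pairs that leave $B$ contribute $(\sum_{u\in S}x_u)(\sum_{v\notin B}X_v)$, and there
are at most $|B|^2$ other pairs. So the exponent is bounded in absolute value, uniformly
in $x$, by
\begin{align*}
|\beta_n|\Big(|B|\,\Big|\sum_{v=1}^nX_v\Big|+2|B|^2\Big).
\end{align*}
This tends to $0$ in probability, because $\beta_n=O(1/n)$, the size $|B|$ is tight and
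$\bE(\sum_vX_v)^2=n$. (That non-edges are negligible goes back to
\cite[Lemma 4.7]{MNS15}.) Thus the posterior mean of $X_1$ differs from the tree posterior
mean by a term that tends to $0$ in probability. The expected value of $\hb$ at this mean
therefore tends to $\bar h_k$, and \eqref{eq:sandwich} follows.

\paragraph{Conclusion.}
The survey reveals the root unless it is erased, so
$I(\sigma_\rho;\sigma_{L_k}|T,\omega^\epsilon_{T_k})=\epsilon(h_k-\bar h_k)$.
By Theorem~\ref{thm:bi}, $h_k-\bar h_k\to0$. Since $h_k$ is non-increasing,
\eqref{eq:sandwich} gives $\lim_ng_n(\epsilon)=\lim_kh_k=\lim_k\bar h_k$. Bounded
convergence in \eqref{eq:area} completes the proof. \qed

\section{Proof of Theorem \ref{thm:bi}}\label{sec:tree}

The bound \eqref{eq:rate} does not depend on $T$, so we may assume that $T$ is deterministic.

\subsection{Belief propagation recursion}

Feed a uniform bit $\sigma$ to a BMS channel $P$, and let $x\in[-1,1]$ be the posterior mean
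of $\sigma$. Then $x$ and $-x$ have the same law. By Bayes' rule, the law of the output given
$\sigma$ has density $1+\sigma x$ with respect to its unconditional law. We identify $P$ with
the law of $x$ and write $x\sim P$. The trivial channel is the one with $x=0$.
There are two operations on channels.
\begin{itemize}
\item For $\lambda\in[-1,1]$, the channel $\lambda P$ flips its input with probability
$\frac{1-\lambda}2$ and then applies $P$. The density becomes $1+\sigma\lambda x$, so
$\lambda P$ is the law of $\lambda x$.
\item The channel $P*Q$ applies $P$ and $Q$ independently to the same input. With $x\sim P$
and $y\sim Q$ independent, the density is $(1+\sigma x)(1+\sigma y)=1+xy+\sigma(x+y)$. So $P*Q$
is the law of $\frac{x+y}{1+xy}$ after reweighting by $1+xy$. This operation is commutative
and associative.
\end{itemize}

Let $M_k(u)$ be the channel from $\sigma_u$ to the survey on the first $k$ generations of the
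subtree of $u$ (including $u$ itself), together with the labels of generation $k$. Let
$\tilde M_k(u)$ be the same channel without those labels. If $u$ has children
$v_1,\dots,v_j$, then by conditional independence
\begin{align}\label{eq:bp}
M_{k+1}(u)=\theta M_k(v_1)*\dots*\theta M_k(v_j)*W,
\end{align}
and $\tilde M$ obeys the same recursion. The case $j=0$ is allowed, an empty product being
the trivial channel.

\subsection{Comparison of Fisher informations}\label{sec:compare}

If the input of $P$ has mean $t\in(-1,1)$, the output has density $1+tx$. Its Fisher
information about $t$ is
\begin{align}\label{eq:J}
J_P(t)=\bE\frac{x^2}{1+tx}=\bE\frac{x^2}{1-t^2x^2},
\end{align}
where the second form uses the symmetry of $x$. We write $P\preceq Q$ if $J_P\le J_Q$ on
$(-1,1)$. The two operations act by
\begin{align}\label{eq:ops}
J_{\lambda P}(t)=\lambda^2J_P(\lambda t),\qquad
J_{P*Q}(t)=\bE\frac{(x+y)^2}{1+xy+t(x+y)} .
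\end{align}
The last denominator equals $\frac{1+t}2(1+x)(1+y)+\frac{1-t}2(1-x)(1-y)$. It is positive
unless $x=-y=\pm1$, in which case the fraction is read as $0$.

By \eqref{eq:ops}, $P\preceq P'$ implies $\lambda P\preceq\lambda P'$. The first lemma shows
that $*$ also preserves the order.

\begin{lemma}[Chain rule]\label{lem:chain}
Let $y\sim Q$ and $t_y=\frac{t+y}{1+ty}$. Then
\begin{align}\label{eq:chain}
J_{P*Q}(t)=J_Q(t)+\bE\Big[\frac{(1-y^2)^2}{(1+ty)^3}\,J_P(t_y)\Big],
\end{align}
where the term in brackets is $0$ if $|y|=1$. In particular, $P\preceq P'$ implies
$P*Q\preceq P'*Q$.
\end{lemma}

\begin{proof}
The denominator in \eqref{eq:ops} factors as $(1+ty)(1+t_yx)$. For $|y|<1$, polynomial
division gives
\begin{align*}
\frac{(x+y)^2}{1+t_yx}=y^2+(2y-t_yy^2)\,x+(1-t_yy)^2\frac{x^2}{1+t_yx}.
\end{align*}
For $|y|=1$ the same holds without the last term. Divide by $1+ty$ and take expectations,
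using $\bE x=0$ and $1-t_yy=\frac{1-y^2}{1+ty}$.
\end{proof}

The next lemma says that independent noise on two branches is better than shared noise.
It is a weak form of the stringy tree lemma of~\cite{EKPS00}, and has a direct proof.

\begin{lemma}[Branching]\label{lem:branch}
For $0\le\lambda<1$ we have $\lambda(P*Q)\preceq\lambda P*\lambda Q$.
\end{lemma}

\begin{proof}
Put $s=\lambda t$, $D=1+xy+s(x+y)$ and $D'=D-(1-\lambda^2)xy$. Put $m=\frac{x+y}{1+xy}$, with
$m=0$ when $x+y=0$. By \eqref{eq:ops} and the tangent line inequality
$\frac1{D'}-\frac1D\ge\frac{D-D'}{D^2}$,
\begin{align}\label{eq:tangent}
J_{\lambda P*\lambda Q}(t)-J_{\lambda(P*Q)}(t)
=\lambda^2\,\bE\Big[\frac{(x+y)^2}{D'}-\frac{(x+y)^2}{D}\Big]
\ge\lambda^2(1-\lambda^2)\,\bE\Big[xy\,\frac{m^2}{(1+sm)^2}\Big].
\end{align}
Changing the signs of both $x$ and $y$ preserves $xy$ and changes the sign of $m$. So the last
expectation equals $\bE[xy\,\psi(|m|)]$, where
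\begin{align*}
\psi(r)=\frac12\Big(\frac{r^2}{(1+sr)^2}+\frac{r^2}{(1-sr)^2}\Big)=\frac{r^2(1+s^2r^2)}{(1-s^2r^2)^2}
\end{align*}
is increasing on $[0,1]$. Given non-zero values of $|x|$ and $|y|$, the sign of $xy$ is a fair
coin. Moreover $|m|\ge\max(|x|,|y|)$ when $xy>0$, and $|m|\le\max(|x|,|y|)$ when $xy<0$. Hence
$\bE[xy\,\psi(|m|)]\ge0$.
\end{proof}

The third lemma is the key step.

\begin{lemma}[Gain from the survey]\label{lem:gain}
Let $0\le\lambda<1$, and define $\lambda'\in[\lambda,1)$ by
\begin{align}\label{eq:update}
\frac1{1-\lambda'^2}=\frac1{1-\lambda^2}+\kappa(1-\lambda^2)^3 .
\end{align}
Then $\lambda'(P*W)\preceq(\lambda P)*W$ for every BMS channel $P$.
\end{lemma}

\begin{proof}
By \eqref{eq:J}, $J_{\lambda W}\le\lambda^2J_W$ and $J_W\ge\kappa$, so
$J_W-J_{\lambda W}\ge\kappa(1-\lambda^2)$ on $(-1,1)$. Apply the chain rule to $W$ and to
$\lambda W$, both times with $Q=\lambda P$, and subtract. For $y\sim\lambda P$ we have
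$|y|\le\lambda$, and $\bE(1+ty)^{-3}\ge1$ by Jensen's inequality. Therefore
\begin{align*}
J_{\lambda P*W}(t)-J_{\lambda P*\lambda W}(t)
\ge\kappa(1-\lambda^2)\,\bE\frac{(1-y^2)^2}{(1+ty)^3}\ge\kappa(1-\lambda^2)^3 .
\end{align*}
Together with Lemma~\ref{lem:branch}, this gives
\begin{align}\label{eq:gain}
J_{\lambda P*W}\ge J_{\lambda(P*W)}+\kappa(1-\lambda^2)^3 .
\end{align}
On the other hand, for any channel $R$, with $r\sim R$, and any $0\le\lambda\le\lambda'<1$,
\begin{align}\label{eq:cost}
J_{\lambda'R}(t)-J_{\lambda R}(t)
=\bE\frac{(\lambda'^2-\lambda^2)\,r^2}{(1-\lambda'^2t^2r^2)(1-\lambda^2t^2r^2)}
\le\frac1{1-\lambda'^2}-\frac1{1-\lambda^2}.
\end{align}
Take $R=P*W$. By \eqref{eq:update}, the gain in \eqref{eq:gain} covers the cost in \eqref{eq:cost}.
\end{proof}

This is where the choice of order matters. Suppose that $P$ and $W$ are binary symmetric
channels with correlations $p$ and $w$, where $0<w\le\lambda p$. Then $\lambda(P*W)$ and
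$(\lambda P)*W$ both have probability of error $\frac{1-\lambda p}2$, because a weak second
observation never changes the optimal guess. So in the degradation order no
$\lambda'>\lambda$ would do. The weak observation does change the posterior, and the Fisher
information records this.

\subsection{Induction on the depth}\label{sec:induction}

Let $\lambda_0=0$, and obtain $\lambda_{k+1}$ from $\lambda_k$ by \eqref{eq:update}. We claim that
\begin{align}\label{eq:claim}
\lambda_kM_k(u)\preceq\tilde M_k(u)\qquad\text{for every vertex $u$ and every }k\ge0 .
\end{align}
For $k=0$ the left side is the trivial channel. Assume the claim for $k$. Let $u$ have
children $v_1,\dots,v_j$, and put $P=\theta M_k(v_1)*\dots*\theta M_k(v_j)$. Then
\begin{align*}
\lambda_{k+1}M_{k+1}(u)=\lambda_{k+1}(P*W)
&\preceq(\lambda_kP)*W &&\text{(Lemma~\ref{lem:gain})}\\
&\preceq\theta\lambda_kM_k(v_1)*\dots*\theta\lambda_kM_k(v_j)*W
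&&\text{(Lemmas~\ref{lem:chain} and~\ref{lem:branch})}\\
&\preceq\theta\tilde M_k(v_1)*\dots*\theta\tilde M_k(v_j)*W
&&\text{(Lemma~\ref{lem:chain} and induction).}
\end{align*}
The last channel is $\tilde M_{k+1}(u)$, so \eqref{eq:claim} holds.

At $u=\rho$ and $t=0$, \eqref{eq:claim} reads $\lambda_k^2\,\bE m_k^2\le\bE\tilde m_k^2$. Since
$\tilde m_k=\bE[m_k|\omega_{T_k}]$,
\begin{align*}
\bE(m_k-\tilde m_k)^2=\bE m_k^2-\bE\tilde m_k^2\le1-\lambda_k^2 .
\end{align*}
The numbers $z_k=1/(1-\lambda_k^2)$ satisfy $z_0=1$ and $z_{k+1}=z_k+\kappa z_k^{-3}$. Hence
$z_{k+1}^4\ge z_k^4+4\kappa$, so $z_k^4\ge1+4\kappa k$, which proves \eqref{eq:rate}. Finally,
\begin{align*}
I(\sigma_\rho;\sigma_{L_k}|T,\omega_{T_k})=\bE[\hb(\tilde m_k)-\hb(m_k)].
\end{align*}
When $\kappa>0$ this tends to $0$, by \eqref{eq:rate} and the uniform continuity of $\hb$. \qed

\section{Other results}\label{sec:other}

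\paragraph{Uniqueness of the BP fixed point.}
For an offspring distribution $(p_j)_{j\ge0}$, let $\BP(P)$ be the mixture of the laws
$(\theta P)^{*j}*W$ with weights $p_j$. The same lemmas show that its fixed point is unique,
even without a survey. The result is proved in~\cite{ACGP21} under their SNR condition, and
in~\cite{YP22} in general. The latter also proves convergence from arbitrary non-trivial
initial channels, which we do not discuss.

\begin{prop}\label{prop:unique}
Suppose that $W$ is non-trivial, or that $p_j>0$ for some $j\ge2$. Then $\BP$ has at most one
non-trivial fixed point among BMS channels.
\end{prop}

The proof is in Appendix~\ref{app:unique}.

\paragraph{Erasure surveys.}
The rate in \eqref{eq:rate} is not meant to be sharp. For the survey used in
Theorem~\ref{thm:sbm} it can be replaced by an exponential one, as we show in
Appendix~\ref{app:bec}.

\begin{prop}\label{prop:bec}
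If $W=\BEC_\epsilon$ with $0<\epsilon<1$, then $\bE(m_k-\tilde m_k)^2\le\epsilon^k$ for every
locally finite tree and every $\theta$.
\end{prop}

The base $\epsilon$ is optimal, since on a path with $\theta=1$ the left side equals $\epsilon^{k+1}$.

\appendix

\section{Proof of Proposition \ref{prop:unique}}\label{app:unique}

We follow the extremal argument of~\cite{YP22}, with $\preceq$ in place of degradation.
Since $J$ is affine under mixtures, $\BP$ preserves $\preceq$. If $\theta=0$ then $\BP$ is
constant, so assume that $\theta\ne0$.

We first show that for every non-trivial $P$ and $0<\lambda<1$ there is a constant $\gamma>0$ with
\begin{align}\label{eq:strict}
J_{\BP(\lambda P)}\ge J_{\lambda\BP(P)}+\gamma\qquad\text{on }(-1,1).
\end{align}
By Lemmas~\ref{lem:chain} and~\ref{lem:branch} and by \eqref{eq:gain}, each component of the
mixture satisfies this inequality with $\gamma=\kappa(1-\lambda^2)^3$. That settles the case
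$\kappa>0$. If $\kappa=0$, it suffices to find a positive gap in one component with $j\ge2$ and
$p_j>0$. The tangent line inequality in \eqref{eq:tangent} has remainder
$(D-D')^2/(D^2D')$, and $D,D'\le4$. So Lemma~\ref{lem:branch} holds with the additive gap
\begin{align*}
\tfrac1{64}\,\lambda^2(1-\lambda^2)^2\,\bE\big[x^2y^2(x+y)^2\big],
\end{align*}
which is positive when both channels are non-trivial. Apply this to $\theta P$ and
$(\theta P)^{*(j-1)}$, the latter being non-trivial by \eqref{eq:chain}. Since
$\lambda\theta P*\lambda\big((\theta P)^{*(j-1)}\big)\preceq(\lambda\theta P)^{*j}$, this proves
\eqref{eq:strict}.

Now let $P$ and $Q$ be non-trivial fixed points. Let $\lambda$ be the largest number in $[0,1]$
with $\lambda P\preceq Q$, which exists because $J_{\lambda P}(t)$ is continuous in $\lambda$. We
have $\lambda>0$, by \eqref{eq:cost} and $J_Q\ge J_Q(0)>0$. If $\lambda<1$, then
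\begin{align*}
J_Q=J_{\BP(Q)}\ge J_{\BP(\lambda P)}\ge J_{\lambda P}+\gamma,
\end{align*}
and \eqref{eq:cost} allows us to increase $\lambda$, a contradiction. So $P\preceq Q$, and by
symmetry $J_P=J_Q$. The series $J_P(t)=\sum_{i\ge0}t^{2i}\,\bE x^{2i+2}$ determines the even
moments of $x$, and these determine a symmetric law on $[-1,1]$. Hence $P=Q$. \qed

\section{Proof of Proposition \ref{prop:bec}}\label{app:bec}

We show that for $W=\BEC_\epsilon$, Lemma~\ref{lem:gain} holds with
$\lambda'^2=\epsilon\lambda^2+1-\epsilon$. The induction of Section~\ref{sec:induction} then gives
$1-\lambda_k^2=\epsilon^k$, as required.

Fix $t$ and let $f(u)=u/(1-t^2u)$, which is increasing and convex on $[0,1]$. The channel
$P*W$ is $P$ with probability $\epsilon$ and is noiseless otherwise. So, with $x\sim P$,
\begin{align*}
J_{\lambda P*W}(t)-J_{\lambda'(P*W)}(t)
&=(1-\epsilon)\big(f(1)-f(\lambda'^2)\big)-\epsilon\,\bE\big[f(\lambda'^2x^2)-f(\lambda^2x^2)\big]\\
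&\ge(1-\epsilon)\big(f(1)-f(\lambda'^2)\big)-\epsilon\big(f(\lambda'^2)-f(\lambda^2)\big)\\
&=\epsilon f(\lambda^2)+(1-\epsilon)f(1)-f(\lambda'^2)\ \ge\ 0 .
\end{align*}
The first inequality holds because $f(\lambda'^2u)-f(\lambda^2u)$ is increasing in $u$, and the
second is Jensen's inequality. \qed

\end{document}
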